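\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Cheeger inequality by counting]{A counting proof of the isoperimetric criterion for Gromov hyperbolic manifolds and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez: a Gromov hyperbolic graph or complete Riemannian manifold, with bounded local geometry and a pole, has positive Cheeger constant exactly when its Gromov boundary is uniformly perfect. The proof is a double count in the space itself, and it uses hyperbolicity only through the inequality for Gromov products. It also gives the order of magnitude of the Cheeger constant of such a graph.
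\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cheeger isoperimetric inequality on Gromov hyperbolic graphs and manifolds with bounded local geometry and a pole. Cao \cite{Cao} showed that the inequality holds when the components of the Gromov boundary have diameters bounded away from zero, and Koivisto \cite{Ko} obtained a coarse version of that result. Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez found the exact condition: the inequality holds if and only if the boundary is uniformly perfect \cite[Theorems 4.15 and 5.12]{MR}. Our purpose is to give a short and direct proof of their theorem.

We use the definitions of \cite{MR}. All graphs and manifolds are connected, and a graph is regarded as a geodesic space with edges of length $1$. The \emph{Cheeger constants} of a graph $\Gamma$ and of a Riemannian $n$-manifold $X$ are
\[
h(\Gamma)=\inf_A\frac{|\partial A|}{|A|},
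\qquad
h(X)=\inf_A\frac{\Vol_{n-1}(\partial A)}{\Vol_n(A)}.
\]
In the first formula $A$ is a finite non-empty set of vertices, and $\partial A$ consists of the vertices at distance $1$ from $A$. In the second, $A$ is a non-empty bounded open set, $\partial A$ is its topological boundary, and $\Vol_k$ is $k$-dimensional Hausdorff measure.

A graph is \emph{uniform} if its degrees are bounded. A manifold has \emph{bounded local geometry} if, for some $r>0$ and $c\ge1$, every ball $B(x,r)$ admits a $c$-bi-Lipschitz diffeomorphism $F_x$ onto an open subset of $\RR^n$.

The \emph{Gromov product} in a metric space $X$ is $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. The space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{e:delta}
(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta\qquad\text{for all }o,x,y,z\in X.
\end{equation}
A point $o$ is a \emph{pole}, with constant $M$, if every point of $X$ is within distance $M$ of a geodesic ray starting at $o$. A metric $\rho$ on the Gromov boundary $\partial_\infty X$ is \emph{visual} if $\rho(\xi,\eta)$ is comparable to $a^{-(\xi|\eta)_{o'}}$ for some $a>1$ and $o'\in X$. Such metrics exist \cite[Theorem 2.2.7]{BS}. The boundary is \emph{uniformly perfect} for $\rho$ if there are $\lambda>1$ and $\varepsilon_0>0$ such that, whenever $\xi\in\partial_\infty X$ and $0<\varepsilon\le\varepsilon_0$, some $\eta$ satisfies $\varepsilon/\lambda<\rho(\xi,\eta)\le\varepsilon$.

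\smallskip

The proof in \cite{MR} replaces the graph by a hyperbolic approximation of its boundary. This requires a doubling property of the boundary, the rough similarity theorem of \cite{BS}, and the quasi-isometry invariance of the isoperimetric inequality. It then constructs binary families of boundary points, changes the parameter of the approximation, and applies Green's formula. For manifolds it also needs the stability of quasi-geodesics and the quasi-symmetry of boundary maps. We know of no other proof. The sequel \cite{MR2}, which deals with the necessity of the pole, and the paper \cite{LZ} both quote the theorem from \cite{MR}.

None of those steps is needed here. Each vertex lies in the shadows of at most $D$ vertices of any given height. If the boundary is uniformly perfect, then by following $2D$ rays that branch off a single ray we find $2D$ vertices in the shadow of any vertex, a fixed height above it. A double count now shows that at least half of any finite set $A$ is close to $\partial A$. Conversely, a long stretch of a ray with no branching is surrounded by a thin tube, whose boundary lies at its two ends.

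We run this argument on a net in an arbitrary proper hyperbolic geodesic space with a pole, so that one proof gives Theorem \ref{t:graph} for graphs and Theorem \ref{t:manifold} for manifolds. Corollary \ref{c:order} is a quantitative complement. The separate results of \cite{MR} on trees of unbounded degree are not considered.

Several ingredients have earlier sources. Playing many successors against boundedly many predecessors is the principle behind the work on auxiliary graphs in \cite{Cao,Ko,MR}. Our count is a form of Gromov's doubling condition for non-amenability; see \cite[Proposition 2.3]{Ka} and its use in that paper. The bounded overlap of shadows is standard (compare \cite{Co}). Rays branching at regular intervals, and stretches without branching, appear in \cite[Section 3]{LZ} in the study of ideal triangles. The passage from a manifold to a net is Kanai's \cite{K}. Our contribution is to carry out the count directly in the given space.

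\section{Some preliminary results}

In this section and the next, $X$ is a proper $\delta$-hyperbolic geodesic space with a pole $o$ of constant $M$. A \emph{ray} is a geodesic ray starting at $o$. We write $(x|y)=(x|y)_o$ and call $\ell(x)=d(o,x)$ the \emph{height} of $x$, so that
\begin{equation}\label{e:dist}
d(x,y)=\ell(x)+\ell(y)-2(x|y).
\end{equation}
By the triangle inequality, $(x|y)$ is $1$-Lipschitz in each variable and does not decrease when either point moves outwards along a ray. For rays $\gamma,\sigma$ we may therefore define
\[
(x|\gamma)=\lim_{t\to\infty}(x|\gamma(t)),\qquad
(\gamma|\sigma)=\lim_{t\to\infty}(\gamma(t)|\sigma(t))\in[0,\infty].
\]
Passing to the limit, \eqref{e:delta} holds when each of $x,y,z$ is a point or a ray. The function $(\,\cdot\,|\gamma)$ is $1$-Lipschitz, and $(\gamma(t)|\gamma)=t$. Since $(x|\gamma)\ge(x|\gamma(t))\ge\ell(x)-d(x,\gamma(t))$ and $o$ is a pole,
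\begin{equation}\label{e:pole}
\text{for every $x\in X$ there is a ray $\gamma$ with }(x|\gamma)\ge\ell(x)-M.
\end{equation}

\begin{lemma}\label{l:iso}
Let each of $x,y,z$ be a point or a ray. If $(x|y)>(x|z)+\delta$, then $|(y|z)-(x|z)|\le\delta$.
\end{lemma}

\begin{proof}
By \eqref{e:delta}, $(y|z)\ge(x|z)-\delta$. Also $\min\{(x|y),(y|z)\}\le(x|z)+\delta$, and by hypothesis this minimum is not $(x|y)$.
\end{proof}

\begin{definition}
Let $S\ge1$. We call $X$ \emph{$S$-branching} if for every ray $\gamma$ and every $t\ge0$ there is a ray $\sigma$ with $t\le(\gamma|\sigma)\le t+S$.
\end{definition}

This is uniform perfectness on a logarithmic scale.

\begin{lemma}\label{l:perfect}
For any visual metric $\rho$, the boundary $\partial_\infty X$ is uniformly perfect if and only if $X$ is $S$-branching for some $S$.
\end{lemma}

\begin{proof}
We use two basic facts. Every boundary point is the endpoint of a ray \cite[Section III.H.3]{BH}. If $\gamma,\sigma$ end at $\xi,\eta$, then $(\xi|\eta)_o\le(\gamma|\sigma)\le(\xi|\eta)_o+2\delta$ \cite[Lemma 2.2.2]{BS}. Moving the base point to $o'$ changes products by at most $d(o,o')$, so there is a constant $b$ with
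\[
(\gamma|\sigma)-b\le-\log_a\rho(\xi,\eta)\le(\gamma|\sigma)+b.
\]
If the boundary is uniformly perfect, we may assume $\varepsilon_0\le1$. Taking $\varepsilon=\varepsilon_0a^{-t-b}$ shows that $X$ is $S$-branching for any $S\ge2b+\log_a(\lambda/\varepsilon_0)$. If $X$ is $S$-branching and $0<\varepsilon\le1$, taking $t=b-\log_a\varepsilon$ gives $\eta$ with $a^{-S-2b}\varepsilon\le\rho(\xi,\eta)\le\varepsilon$.
\end{proof}

\begin{definition}
A set $V\subset X$ is a \emph{net} if every point of $X$ is within distance $1/2$ of a point of $V$, and
\[
\beta(s):=\sup_{x\in X}|V\cap\bar B(x,s)|<\infty\qquad\text{for every }s\ge0.
\]
For $A\subset V$ put $\partial_VA=\{z\in V\setminus A: d(z,A)\le1\}$. Let $h(V)$ be the infimum of $|\partial_VA|/|A|$ over the finite non-empty sets $A\subset V$.
\end{definition}

The vertex set $V$ of a uniform graph $\Gamma$ is a net in $\Gamma$, and $h(V)=h(\Gamma)$.

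\begin{lemma}\label{l:cross}
Let $V$ be a net. A geodesic from a point of $A\subset V$ to a point of $V\setminus A$ passes within distance $1/2$ of a point of $\partial_VA$.
\end{lemma}

\begin{proof}
The closed $1/2$-neighborhoods of $A$ and $V\setminus A$ cover the geodesic, and both meet it. By connectedness, some point of the geodesic lies in both. A point of $V\setminus A$ nearest to it belongs to $\partial_VA$.
\end{proof}

\section{Hyperbolic graphs}

Fix a net $V$ in $X$. The reader may think of $X$ as a graph and of $V$ as its vertex set. Put
\[
K=M+2\delta+\tfrac12,\qquad D=\beta(2K+2\delta+2),
\]
and define the \emph{shadow} of $x\in V$ by
\[
\Sigma(x)=\{y\in V:(x|y)\ge\ell(x)-K\}.
\]

\begin{lemma}\label{l:few}
Given $y\in V$ and $t\in\RR$, at most $D$ points $x\in V$ satisfy $y\in\Sigma(x)$ and $t\le\ell(x)\le t+1$.
\end{lemma}

\begin{proof}
For two such points $x,x'$, inequality \eqref{e:delta} gives $(x|x')\ge t-K-\delta$. Hence $d(x,x')\le2K+2\delta+2$ by \eqref{e:dist}.
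\end{proof}

\begin{lemma}\label{l:many}
Suppose that $X$ is $S$-branching, and let $L=2D(S+\delta+1)$. For every $x\in V$, the set
\[
Y(x)=\big\{y\in\Sigma(x):|\ell(y)-\ell(x)-L|\le\tfrac12\big\}
\]
has at least $2D$ points.
\end{lemma}

\begin{proof}
Take $\gamma$ as in \eqref{e:pole}. For $0\le i<2D$ choose a ray $\sigma_i$ with
\[
t_i\le(\gamma|\sigma_i)\le t_i+S,\qquad\text{where }t_i=\ell(x)+i(S+\delta+1).
\]
Let $p_i=\sigma_i(\ell(x)+L)$, and choose $y_i\in V$ with $d(y_i,p_i)\le1/2$. Two applications of \eqref{e:delta} give
\[
(x|p_i)\ge\min\{(x|\gamma),(\gamma|\sigma_i),(\sigma_i|p_i)\}-2\delta\ge\ell(x)-M-2\delta,
\]
so $y_i\in Y(x)$. If $i<j$, then $(\gamma|\sigma_j)>(\gamma|\sigma_i)+\delta$, and Lemma \ref{l:iso} gives
\[
(p_i|p_j)\le(\sigma_i|\sigma_j)\le(\gamma|\sigma_i)+\delta\le\ell(x)+L-1.
\]
Thus $d(p_i,p_j)\ge2$ by \eqref{e:dist}, and $y_i\ne y_j$.
\end{proof}

\begin{proposition}\label{p:suff}
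If $X$ is $S$-branching, then $h(V)>0$.
\end{proposition}

\begin{proof}
Let $A\subset V$ be finite, and let $A_0=\{x\in A:Y(x)\subset A\}$. Count the pairs $(x,y)$ with $x\in A_0$ and $y\in Y(x)$. There are at least $2D|A_0|$ by Lemma \ref{l:many}. There are at most $D|A|$ by Lemma \ref{l:few}, because $y\in A$ and $y$ confines $\ell(x)$ to an interval of length $1$. Hence $|A_0|\le|A|/2$.

For $x\in A\setminus A_0$, choose $y\in Y(x)\setminus A$. By \eqref{e:dist}, $d(x,y)\le L+2K+1/2$. By Lemma \ref{l:cross}, $x$ is then within distance $R=L+2K+1$ of a point of $\partial_VA$. Therefore
\[
|A|\le2|A\setminus A_0|\le2\beta(R)\,|\partial_VA|.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:nec}
If $S>2\delta+3$ and $X$ is not $S$-branching, then
\[
h(V)\le\frac{2\beta(M+3\delta+1)}{S-2\delta-3}.
\]
\end{proposition}

\begin{proof}
Choose a ray $\gamma$ and $t\ge0$ such that no ray $\sigma$ has $(\gamma|\sigma)\in[t,t+S]$. Put $u(x)=(x|\gamma)$, $s_1=t+\delta$ and $s_2=t+S-\delta$. We claim that
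\begin{equation}\label{e:tube}
d\big(x,\gamma(u(x))\big)\le M+3\delta\qquad\text{whenever }u(x)\in[s_1,s_2].
\end{equation}
By \eqref{e:pole} there is a ray $\sigma$ with $(x|\sigma)\ge\ell(x)-M$. We must have $(x|\sigma)\le u(x)+\delta$, since otherwise Lemma \ref{l:iso} would put $(\gamma|\sigma)$ in $[t,t+S]$. Hence $\ell(x)\le u(x)+M+\delta$. The point $p=\gamma(u(x))$ has height $u(x)$, and
\[
(x|p)\ge\min\{(x|\gamma),(\gamma|p)\}-\delta=u(x)-\delta.
\]
Now \eqref{e:dist} gives the claim.

Let $A=\{x\in V:s_1+1\le u(x)\le s_2-1\}$, which is finite by \eqref{e:tube}. As $u$ is $1$-Lipschitz, each $z\in\partial_VA$ has $u(z)\in[s_1,s_1+1]\cup[s_2-1,s_2]$. By \eqref{e:tube}, $z$ is within distance $M+3\delta+1$ of $\gamma(s_1)$ or $\gamma(s_2)$. Thus $|\partial_VA|\le2\beta(M+3\delta+1)$. On the other hand, the closed balls of radius $1/2$ centered in $A$ cover the segment $\gamma([s_1+\frac32,s_2-\frac32])$, so $|A|\ge s_2-s_1-3=S-2\delta-3$.
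\end{proof}

\begin{theorem}\label{t:graph}
Let $V$ be a net in a proper hyperbolic geodesic space $X$ with a pole. Then $h(V)>0$ if and only if $\partial_\infty X$ is uniformly perfect for some, or equivalently every, visual metric. In particular, a uniform hyperbolic graph with a pole has positive Cheeger constant exactly when its boundary is uniformly perfect.
\end{theorem}

\begin{proof}
If $X$ is $S$-branching for some $S$, then $h(V)>0$ by Proposition \ref{p:suff}. Otherwise, letting $S\to\infty$ in Proposition \ref{p:nec} gives $h(V)=0$. Apply Lemma \ref{l:perfect}.
\end{proof}

The same count yields the order of magnitude of $h(V)$. The lower bound below is an analogue of the linear estimate for trees in \cite[Section 3]{MR}. It is not needed in the sequel.

\begin{corollary}\label{c:order}
Let $S_0<\infty$ be the infimum of those $S\ge1$ for which $X$ is $S$-branching. Then $C^{-1}\le S_0\,h(V)\le C$, where $C$ depends only on $\delta$, $M$ and the function $\beta$.
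\end{corollary}

\begin{proof}
If $S_0>8\delta+12$, the upper bound is Proposition \ref{p:nec} with $S=S_0/2$. Otherwise it follows from $h(V)\le\beta(1)$, which is seen by taking $A$ to be a point.

For the lower bound, take $S=2S_0$ in the proof of Proposition \ref{p:suff}. The point $z\in\partial_VA$ found there for $x\in A\setminus A_0$ is within distance $1/2$ of a point $p$ on a geodesic from $x$ to $y$. Since $2(x|p)-2(x|y)=\ell(p)-\ell(y)+d(p,y)\ge0$, we have $(x|z)\ge\ell(x)-K-1/2$. Also $|\ell(x)-\ell(z)|\le R$. By the proof of Lemma \ref{l:few}, with $K+1/2$ in place of $K$, each $z$ arises from at most $(2R+1)\beta(2K+2\delta+3)$ points $x$. This number can replace $\beta(R)$ in the final estimate, and it is at most a constant times $S_0$.
\end{proof}

\section{Hyperbolic manifolds}

Theorem \ref{t:graph} applies directly to a net in a manifold, so it remains only to compare the two Cheeger constants. This step does not involve hyperbolicity. It is due to Kanai \cite[Lemmas 2.3 and 4.5]{K}, who assumes bounds on the Ricci curvature and the injectivity radius. We include the argument because we assume only bounded local geometry.

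We need the classical relative isoperimetric inequality. If $B\subset\RR^n$ is an open ball of radius $s$ and $\Omega\subset B$ is open, then
\[
\min\{\Vol_n(\Omega),\Vol_n(B\setminus\Omega)\}\le C_n\,s\Vol_{n-1}(B\cap\partial\Omega).
\]
This is the Poincar\'e inequality for the indicator function of $\Omega$; see \cite[Theorem 3.44 and Proposition 3.62]{AFP}.

Let $X$ be a complete Riemannian $n$-manifold with bounded local geometry. It is a proper geodesic space. Rescaling the metric does not affect hyperbolicity, poles, the class of visual metrics or the positivity of $h(X)$, so we assume that $r>2c^2$.

For $0<s<r$ the ball $\bar B(x,s)$ is compact, so the boundary of the open set $F_x(B(x,s))$ lies in the image of the sphere of radius $s$. Hence $F_x(B(x,s))$ contains the open Euclidean ball of radius $s/c$ about $F_x(x)$. Let $U_x$ be the preimage of the open Euclidean ball of radius $2c$ about $F_x(x)$. Its closure is compact in $B(x,r)$, and
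\[
B(x,2)\subset U_x\subset B(x,2c^2).
\]
The charts distort Hausdorff measures by bounded factors. So there are $\theta,C>0$, depending only on $n$ and $c$, such that for every $x\in X$ and every open $A\subset X$,
\begin{gather}
\Vol_n(B(x,\tfrac14))\ge2\theta,\qquad\Vol_n(U_x)\le C,\qquad\Vol_{n-1}(\partial U_x)\le C,\label{e:vol}\\
\min\{\Vol_n(U_x\cap A),\Vol_n(U_x\setminus A)\}\le C\Vol_{n-1}(U_x\cap\partial A).\label{e:rel}
\end{gather}

\begin{proposition}\label{p:kanai}
A maximal subset $V\subset X$ whose points are at mutual distance at least $1/2$ is a net, and $h(X)>0$ if and only if $h(V)>0$.
\end{proposition}

\begin{proof}
By maximality, the balls $B_v=B(v,1/2)$ with $v\in V$ cover $X$. The balls $B(v,1/4)$ are disjoint, so \eqref{e:vol} gives $\beta(3/2)\le C/(2\theta)$. For $s\ge1$, each point of $\bar B(x,s+1/2)$ is within distance $1$ of $\bar B(x,s-1/2)$, and hence within distance $3/2$ of $V\cap\bar B(x,s)$. Thus $\beta(s+1/2)\le\beta(s)\beta(3/2)$, and $V$ is a net.

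Suppose that $h(V)>0$. Given a bounded open set $A$, put
\[
P_v=\Vol_{n-1}(U_v\cap\partial A),\qquad E=\{v\in V:\Vol_n(B_v\cap A)>\theta\}.
\]
The set $E$ is finite. If $v\notin E$, then $\Vol_n(U_v\setminus A)\ge\theta\ge\Vol_n(B_v\cap A)$, so \eqref{e:rel} gives $\Vol_n(B_v\cap A)\le CP_v$. If moreover $v\in\partial_VE$, then $U_v$ contains $B_w$ for some $w\in E$, and \eqref{e:rel} gives $\theta\le CP_v$. Consequently
\[
\Vol_n(A)\le C|E|+C\sum_{v\in V}P_v
\le C\Big(\frac{C}{\theta\,h(V)}+1\Big)\sum_{v\in V}P_v.
\]
The last sum is at most $\beta(2c^2)\Vol_{n-1}(\partial A)$, so $h(X)>0$.

For the converse, let $E\subset V$ be finite and non-empty, and put $A=\bigcup_{v\in E}U_v$. Then $\Vol_n(A)\ge2\theta|E|$. A point $p\in\partial A$ lies in $\partial U_v$ for some $v\in E$. It also lies in some $B_w$, and $w\notin E$ because $p\notin A$. Since $d(v,w)\le2c^2+1/2$, Lemma \ref{l:cross}, which holds in any geodesic space, gives $d(v,\partial_VE)\le2c^2+1$. Thus $\partial A$ is covered by at most $\beta(2c^2+1)|\partial_VE|$ of the sets $\partial U_v$, and
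\[
h(X)\le\frac{C\beta(2c^2+1)}{2\theta}\,h(V).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:manifold}
A complete hyperbolic Riemannian manifold $X$ with bounded local geometry and a pole satisfies $h(X)>0$ if and only if $\partial_\infty X$ is uniformly perfect for some, or equivalently every, visual metric.
\end{theorem}

\begin{proof}
Apply Theorem \ref{t:graph} to the net of Proposition \ref{p:kanai}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BS} S. Buyalo and V. Schroeder, \emph{Elements of asymptotic geometry}, EMS Monographs in Mathematics, 2007.

\bibitem{Cao} J. Cao, Cheeger isoperimetric constants of Gromov-hyperbolic spaces with quasi-poles, \emph{Commun. Contemp. Math.} \textbf{2} (2000), 511--533.

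\bibitem{Co} M. Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} \textbf{159} (1993), 241--270.

\bibitem{K} M. Kanai, Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{37} (1985), 391--413.

\bibitem{Ka} I. Kapovich, The non-amenability of Schreier graphs for infinite index quasiconvex subgroups of hyperbolic groups, arXiv:math/0201076.

\bibitem{Ko} J. Koivisto, Non-amenability and visual Gromov hyperbolic spaces, \emph{Groups Geom. Dyn.} \textbf{11} (2017), 685--704.

\bibitem{LZ} H. Liang and Q. Zhou, Boundary rigidity of Gromov hyperbolic spaces, arXiv:2209.03747.

\bibitem{MR} \'A. Mart\'{\i}nez-P\'erez and J. M. Rodr\'{\i}guez, Cheeger isoperimetric constant of Gromov hyperbolic manifolds and graphs, \emph{Commun. Contemp. Math.} \textbf{20} (2018), 1750050; arXiv:1605.04394.

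\bibitem{MR2} \'A. Mart\'{\i}nez-P\'erez and J. M. Rodr\'{\i}guez, A note on isoperimetric inequalities of Gromov hyperbolic manifolds and graphs, arXiv:2004.01755.

\end{thebibliography}

\end{document}
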